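# A short proof of local existence and uniqueness for the viscous shallow water equations with far-field vacuum

Claude

*Autonomous unpublished manuscript*

**Abstract.** Li, Pan and Zhu proved that the two-dimensional compressible Navier–Stokes equations, with viscosities proportional to the density and vacuum at infinity, have a unique local regular solution. We give a short, self-contained proof of their full theorem, including its time-weighted regularity. The main observation is that $\log(\rho/\rho_0)$ lies in $H^3$, although $\log\rho$ is unbounded. In this unknown the problem has no degeneracy, and one fixed-point argument solves it, with no approximation of the vacuum and no compactness argument.

## 1. Introduction

### The theorem

Let $A>0$, $\gamma>1$, $\alpha>0$ and $\alpha+\beta\ge0$. Put
$$Q(u)=\alpha(\nabla u+\nabla u^\top)+\beta(\operatorname{div}u)I,\qquad Lu=-\operatorname{div}Q(u)=-\alpha\Delta u-(\alpha+\beta)\nabla\operatorname{div}u .$$
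On $\mathbb R^d$, with $d=2$ or $3$, consider
$$
\begin{cases}
\rho_t+\operatorname{div}(\rho u)=0,\\
(\rho u)_t+\operatorname{div}(\rho u\otimes u)+\nabla(A\rho^\gamma)=\operatorname{div}(\rho\,Q(u)),\\
(\rho,u)|_{t=0}=(\rho_0,u_0),\qquad (\rho,u)\to(0,0)\ \text{ as }|x|\to\infty .
\end{cases}\tag{1}
$$
For $d=\gamma=2$ these are viscous shallow water equations.

We write $\|\cdot\|_k$ for the norm of $H^k(\mathbb R^d)$, and $CX$, $L^pX$ for $C([0,T];X)$, $L^p(0,T;X)$. Set
$$\phi=\rho^{(\gamma-1)/2},\qquad \psi=\nabla\rho/\rho,\qquad Y=\{f\in L^6:\nabla f\in H^1\}.$$
The space $Y$, with its natural norm, is called $L^6\cap D^1\cap D^2$ in [LPZ]. Following [LPZ, Definition 1.1], a solution of (1) on $[0,T]$ is *regular* if:

- **(A)** $\rho>0$, $\rho\in C^1([0,T]\times\mathbb R^d)$, $\phi\in CH^3$ and $\phi_t\in CH^2$;
- **(B)** $\psi\in CY$ and $\psi_t\in CH^1$;
- **(C)** $u\in CH^3\cap L^2H^4$ and $u_t\in CH^1\cap L^2H^2$;
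- **(D)** $u_t+u\cdot\nabla u+Lu-\psi\cdot Q(u)\to0$ as $|x|\to\infty$.

**Theorem.** *Suppose that*
$$\rho_0>0,\qquad \phi_0=\rho_0^{(\gamma-1)/2}\in H^3,\qquad \psi_0=\nabla\rho_0/\rho_0\in Y,\qquad u_0\in H^3.\tag{2}$$
*Then (1) has a regular solution on some interval $[0,T]$. The time $T>0$ depends only on the parameters and on a bound for the norms in (2). Regular solutions are unique on any interval on which they exist, and they satisfy*
$$
\begin{gathered}
u_{tt}\in L^2L^2,\qquad t^{1/2}u\in L^\infty H^4,\\
t^{1/2}u_t\in L^\infty H^2\cap L^2H^3,\qquad t^{1/2}u_{tt}\in L^\infty L^2\cap L^2H^1 .
\end{gathered}\tag{3}
$$

For $d=2$ this contains every assertion of the main theorem of Li, Pan and Zhu [LPZ, Theorem 1.1]. Their stability estimate and blow-up criterion are separate theorems, which we do not treat.

### Previous work

The proof in [LPZ, §3] divides the momentum equation by $\rho$ and treats $\phi$ and $\psi$ as separate unknowns. It then proceeds as follows.

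1. It solves a linearized problem with $\phi_0$ replaced by $\phi_0+\delta$.
2. It proves a four-level hierarchy of estimates uniform in $\delta$. These include estimates in $Y$ for a symmetric hyperbolic system for $\psi$, and energy estimates for the momentum equation differentiated once and twice in time.
3. It lets $\delta\to0$ using the Aubin–Lions lemma.
4. It iterates on $(\phi,\psi,u)$, and recovers time continuity afterwards.

Zhu [Z] obtained a three-dimensional version. Chen, Zhang and Zhu [CZZ] recently proved global existence for large spherically symmetric data when $\beta=0$. Their local theory [CZZ, §11] again linearizes an enlarged system with two density unknowns. Recent local theories for viscosities that are sublinear powers of the density [LLY, Zh] also pass through approximations with density bounded below. I know of no earlier proof of the Theorem that is simpler than the original one.

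### What is new

We use the single scalar unknown
$$q=\log(\rho/\rho_0).$$
Put $h_0=\frac{A\gamma}{\gamma-1}\phi_0^2\in H^3$. Suppose that $\rho$ is positive and $C^1$, and that $u$ satisfies (C). Dividing by $\rho$ shows that the equations and initial conditions in (1) are equivalent to
$$
\begin{aligned}
q_t+u\cdot(\psi_0+\nabla q)+\operatorname{div}u&=0,& q(0)&=0,\\
u_t+Lu&=F(q,u),& u(0)&=u_0,
\end{aligned}\tag{4}
$$
where
$$F(q,v)=-v\cdot\nabla v+(\psi_0+\nabla q)\cdot Q(v)-\nabla\big(h_0e^{(\gamma-1)q}\big).$$

There is one obstacle. We need $q\in H^3$, but the source $u\cdot\psi_0$ is in general only in $H^2$. Lemma 1 removes it: the rough part of $\psi_0$ is the gradient of an $H^3$ function, so it can be moved from the source into the initial datum.

After this, steps 1–3 above are unnecessary. The iteration involves no time derivatives, and time continuity is automatic. One Lipschitz inequality for $F$ (Lemma 2) controls the nonlinearity in the proofs of existence, uniqueness and (3). The assertions about the density are read off from
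$$\phi=\phi_0e^{(\gamma-1)q/2},\qquad \psi=\psi_0+\nabla q .$$

The division by $\rho$ is taken from [LPZ]. Bounding a map in a high norm and contracting in a low norm is the classical method of Kato and Lax; see [M, Chapter 2]. Splitting non-decaying data into a smooth part and a Sobolev part is a familiar device; see for example [G]. Lemmas 3 and 4 are textbook linear facts (compare [BCD, Chapter 3]), and we include their proofs.

## 2. The data and the nonlinearity

Fix $\bar T$ and let $T\le\bar T$. Constants $C$ depend only on $d,A,\gamma,\alpha,\beta,\bar T$. Constants $K$ may also depend on a bound for the norms in (2), and on the radius $M$ or $R$ under discussion. Neither depends on $T$.

Since $d\le3$, we have $H^1\subset L^2\cap L^6$, and $H^2$ embeds in the continuous functions vanishing at infinity. Consequently
$$\|fg\|_j\le C\|f\|_m\|g\|_j\qquad(m\in\{2,3\},\ j\in\mathbb Z,\ |j|\le m).\tag{5}$$
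Indeed, for $j\ge0$, estimate a Leibniz term $\nabla^if\,\nabla^lg$ in $L^\infty\times L^2$, $L^4\times L^4$ or $L^2\times L^\infty$, according as $i=0$, $i=1$ or $i\ge2$. The case $j<0$ follows by duality. Likewise, multiplication by a $W^{3,\infty}$ function is bounded on $H^j$ for $|j|\le3$.

In particular $H^3$ is an algebra. Summing the exponential series shows that, for $f\in H^3$ and $c\in\mathbb R$,
$$q\mapsto fe^{cq}\ \text{ is continuous from $H^3$ to $H^3$, and }\ \|fe^{cq}\|_3\le\|f\|_3\,e^{C|c|\|q\|_3}.\tag{6}$$

**Lemma 1 (splitting).** *We can write $\psi_0=b+\nabla a$ with $\|b\|_{W^{3,\infty}}+\|a\|_3\le C\|\psi_0\|_Y$.*

*Proof.* Define $a$ by
$$\hat a=-\mathbf 1_{\{|\xi|>1\}}\,|\xi|^{-2}\,\widehat{\operatorname{div}\psi_0},$$
and put $b=\psi_0-\nabla a$. Then $\|a\|_3\le C\|\nabla\psi_0\|_1$, and hence $\|b\|_{L^6}\le C\|\psi_0\|_Y$.

Since $\psi_0$ is a gradient, $\Delta\partial_i\psi_0=\partial_i\nabla\operatorname{div}\psi_0$. Taking Fourier transforms gives
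$$\widehat{\partial_ib}=\mathbf 1_{\{|\xi|\le1\}}\,\widehat{\partial_i\psi_0}.$$
Thus $\|\nabla b\|_{W^{2,\infty}}\le C\|\nabla b\|_4\le C\|\nabla\psi_0\|_0$. Comparing $b(x)$ with its mean over the unit ball about $x$ gives $\|b\|_{L^\infty}\le C\|b\|_{L^6}+\|\nabla b\|_{L^\infty}$. ∎

It follows from Lemma 1 and (5) that
$$\|(\psi_0+\nabla q)g\|_j\le K\|g\|_j\qquad\text{if }\|q\|_3\le M\text{ and }|j|\le2.\tag{7}$$

**Lemma 2 (the nonlinearity).** *If $q,\tilde q,v,\tilde v$ have $H^3$ norms at most $M$, then $\|F(q,v)\|_2\le K$ and*
$$\|F(q,v)-F(\tilde q,\tilde v)\|_{k-1}\le K\big(\|q-\tilde q\|_k+\|v-\tilde v\|_k\big),\qquad k=0,1,2,3.\tag{8}$$

*Proof.* Write $\delta q=q-\tilde q$ and $\delta v=v-\tilde v$. The difference in (8) equals
$$-v\cdot\nabla\delta v-\delta v\cdot\nabla\tilde v+(\psi_0+\nabla q)\cdot Q(\delta v)+\nabla\delta q\cdot Q(\tilde v)-\nabla(G\,\delta q),$$
where
$$G=(\gamma-1)\int_0^1h_0e^{(\gamma-1)(\tilde q+s\,\delta q)}\,ds .$$
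For the first four terms use (5) with $m=2$, or (7), taking $j=k-1\in[-1,2]$. For the last term, $\|G\|_3\le K$ by (6), so $\|G\,\delta q\|_k\le K\|\delta q\|_k$ by (5) with $m=3$. This proves (8).

The bound on $\|F(q,v)\|_2$ follows from the case $k=3$ and $F(0,0)=-\nabla h_0\in H^2$. ∎

## 3. Two linear lemmas

Let $E^k=E^k_T=L^\infty H^k\cap L^2H^{k+1}$, with the sum of the two norms. We write $E^k_t$ for the same space on $[0,t]$.

**Lemma 3 (parabolic equation).** *Let $k\ge0$, $w_0\in H^k$ and $f\in L^2H^{k-1}$. The problem $w_t+Lw=f$, $w(0)=w_0$ has a unique solution in $CL^2$. It belongs to $CH^k$, and*
$$\|w\|_{E^k}\le C\big(\|w_0\|_k+\|f\|_{L^2H^{k-1}}\big).$$
*If $f=0$, then also $t^{1/2}w\in E^{k+1}$.*

*Proof.* The symbol of $L$ is the symmetric matrix $\ell(\xi)=\alpha|\xi|^2I+(\alpha+\beta)\xi\otimes\xi\ge\alpha|\xi|^2I$. The problem is equivalent to
$$\hat w(t)=e^{-t\ell}\hat w_0+\int_0^te^{-(t-s)\ell}\hat f(s)\,ds .$$
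With $\lambda=1+|\xi|^2$, we have $|e^{-t\ell}|\le Ce^{-\alpha\lambda t}$ for $t\le\bar T$. The Cauchy–Schwarz inequality and Young's convolution inequality in time give
$$\sup_{t\le T}|\hat w|^2+\lambda\int_0^T|\hat w|^2dt\le C|\hat w_0|^2+C\lambda^{-1}\int_0^T|\hat f|^2dt .$$
Multiplying by $\lambda^k$ and integrating in $\xi$ gives the estimate. Continuity in $H^k$ follows by dominated convergence. The last assertion follows in the same way from
$$\sup_{t>0}\,t\lambda e^{-2\alpha\lambda t}+\int_0^\infty t\lambda^2e^{-2\alpha\lambda t}\,dt\le C.\qquad∎$$

**Lemma 4 (transport equation).** *Let $v\in L^1H^4$, $p_0\in H^3$ and $g\in L^1H^3$. The problem $p_t+v\cdot\nabla p=g$, $p(0)=p_0$ has a unique solution $p\in CH^3$. For $k=0$ and $k=3$,*
$$\|p\|_{L^\infty H^k}\le Ce^{C\|v\|_{L^1H^4}}\big(\|p_0\|_k+\|g\|_{L^1H^k}\big).\tag{9}$$

*Proof.* Any solution in $CH^3$ has $p_t\in L^1L^2$, and so
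$$\frac{d}{dt}\|p\|_0^2=\int(\operatorname{div}v)\,p^2+2\int gp .$$
Gronwall's inequality gives (9) for $k=0$, and hence uniqueness.

Suppose first that $v,p_0,g$ are smooth and compactly supported. The method of characteristics gives a smooth, compactly supported solution. Apply the identity above to $\partial^\sigma p$ for $|\sigma|\le k\le4$. The commutator $[\partial^\sigma,v\cdot\nabla]p$ is a sum of terms $\nabla^iv\,\nabla^jp$ with $i,j\ge1$ and $i+j\le k+1$. Each has $L^2$ norm at most $C\|v\|_4\|p\|_k$: put the first factor in $L^\infty$ if $i\le2$, and the second otherwise, since then $j\le k-2$. So in this case Gronwall's inequality gives (9) for all $0\le k\le4$.

Next keep $p_0,g$ smooth and compactly supported, and let $v\in L^1H^4$ be arbitrary. Choose smooth, compactly supported $v_n\to v$ in $L^1H^4$. The corresponding solutions $p_n$ are bounded in $CH^4$. Hence, as $n,m\to\infty$,
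$$(\partial_t+v_n\cdot\nabla)(p_n-p_m)=(v_m-v_n)\cdot\nabla p_m\to0\quad\text{in }L^1H^3 .$$
By (9) with $k=3$, the sequence $p_n$ is Cauchy in $CH^3$. Its limit solves the problem and satisfies (9).

Finally, the solution is linear in $(p_0,g)$, so (9) extends the construction by density to all of $H^3\times L^1H^3$. ∎

## 4. Solution of the reduced system

**Proposition.** *For some $T>0$, depending only on the parameters and a bound for the norms in (2), system (4) has a solution with*
$$q\in CH^3,\qquad u\in CH^3\cap L^2H^4 .$$
*On any interval $[0,T]$ there is at most one such solution. It satisfies $q_t\in CH^2$, (C) and (3).*

*Proof.* **Step 1: the map.** Let $B=\{v\in E^3:\|v\|_{E^3}\le R\}$. For $v\in B$ we first solve
$$q_t+v\cdot(\psi_0+\nabla q)+\operatorname{div}v=0,\qquad q(0)=0.\tag{10}$$
Take $a,b$ from Lemma 1 and set $p=q+a$. Since $\psi_0+\nabla q=b+\nabla p$, problem (10) becomes
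$$p_t+v\cdot\nabla p=-b\cdot v-\operatorname{div}v,\qquad p(0)=a\in H^3.$$
The source now has three derivatives: its $L^1H^3$ norm is at most $K\|v\|_{L^1H^4}$, and $\|v\|_{L^1H^4}\le\bar T^{1/2}R$. By Lemma 4, (10) has a unique solution $q\in CH^3$, and $\|q\|_{L^\infty H^3}\le K$.

Now let $\Phi(v)=u$ be the solution of
$$u_t+Lu=F(q,v),\qquad u(0)=u_0.$$
Lemma 2 gives $\|F(q,v)\|_{L^\infty H^2}\le K$. By Lemma 3,
$$\Phi(v)\in CH^3,\qquad \|\Phi(v)\|_{E^3}\le C_0\|u_0\|_3+KT^{1/2},\tag{11}$$
where $C_0$ is independent of $R$.

**Step 2: differences.** Let $v,\tilde v\in B$, and let $q,\tilde q$ be the corresponding solutions of (10). Their differences satisfy
$$\delta q_t+v\cdot\nabla\delta q=-\delta v\cdot(\psi_0+\nabla\tilde q)-\operatorname{div}\delta v,\qquad\delta q(0)=0 .$$
The proof of (9) for $k=0$ needs only $g\in L^1L^2$. Together with (7), it gives
$$\|\delta q(t)\|_0\le K\int_0^t\|\delta v\|_1\,ds\le K\|\delta v\|_{E^0_t}.$$
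Lemma 3 and (8), both with $k=0$, now yield
$$\|\Phi(v)-\Phi(\tilde v)\|_{E^0_t}\le K\Big(\int_0^t\|v-\tilde v\|_{E^0_s}^2\,ds\Big)^{1/2},\qquad 0\le t\le T.\tag{12}$$

**Step 3: existence and uniqueness.** Take $\bar T=1$ and $R=C_0\|u_0\|_3+1$. Choose $T\le1$ so that $KT^{1/2}\le\frac12$ for the constants in (11) and (12). Then $\Phi$ maps $B$ into itself and is a contraction in the $E^0$ norm.

The set $B$ is closed in $E^0$, by Fatou's lemma and the lower semicontinuity of Sobolev norms under $L^2$ convergence. So $\Phi$ has a fixed point $u\in B$. By (11), $u=\Phi(u)\in CH^3$. Together with the corresponding $q$, it solves (4).

For uniqueness, take two solutions on any interval $[0,T]$. Let $\bar T=T$, and choose $R$ so large that both velocities lie in $B$. Both are fixed points of $\Phi$, so they coincide by the square of (12) and Gronwall's inequality. The functions $q$ then coincide by uniqueness for (10).

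**Step 4: time derivatives.** Put $f=F(q,u)$. By (8) with $k=3$, $f\in CH^2$. The equations (4), together with (5) and (7), give
$$q_t\in CH^2,\qquad u_t=f-Lu\in CH^1\cap L^2H^2 .$$
This proves (C), and shows that $(q_t,u_t)\in E^1$.

By (8) again,
$$\|f(t)-f(s)\|_{k-1}\le K\int_s^t\big(\|q_t\|_k+\|u_t\|_k\big)\,d\tau,\qquad k=1,2 .$$
So $f$ is absolutely continuous with values in the Hilbert space $H^1$, and is the integral of its almost-everywhere derivative. The two inequalities show that
$$f_t\in L^\infty L^2\cap L^2H^1=E^0.$$

The function $w=u_t\in CH^1$ solves $w_t+Lw=f_t$ in the sense of distributions. By Lemma 3,
$$u_t=e^{-tL}u_t(0)+z,$$
where $z$ is the solution with zero datum and source $f_t\in L^2H^1$. That lemma with $k=2$ gives $z\in CH^2\cap E^2$. Its last assertion with $k=1$ gives $t^{1/2}e^{-tL}u_t(0)\in E^2$. Therefore
$$t^{1/2}u_t\in E^2 .$$

The rest of (3) follows from the identities
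$$u_{tt}=f_t-Lu_t,\qquad u=(1+L)^{-1}(u+f-u_t).$$
The first gives $u_{tt}\in L^2L^2$ and $t^{1/2}u_{tt}\in E^0$. The second gives $t^{1/2}u\in L^\infty H^4$, because $\ell(\xi)\ge\alpha|\xi|^2I$ makes $(1+L)^{-1}$ bounded from $H^2$ to $H^4$. ∎

## 5. Proof of the Theorem

**Existence.** Take $(q,u)$ from the Proposition and put $\rho=\rho_0e^q>0$. Since $\phi_0\in H^3\subset C^1$ is positive, $\rho_0$ is $C^1$. Since $q\in CH^3$ and $q_t\in CH^2$, the function $q$ is $C^1$ in $(t,x)$. So $\rho\in C^1([0,T]\times\mathbb R^d)$ for every $\gamma>1$, and (4) gives the equations and initial conditions in (1).

By (5), (6) and $H^2\subset Y$,
$$
\begin{aligned}
\phi&=\phi_0e^{(\gamma-1)q/2}\in CH^3,&\qquad \phi_t&=\tfrac{\gamma-1}{2}\,\phi\,q_t\in CH^2,\\
\psi&=\psi_0+\nabla q\in CY,& \psi_t&=\nabla q_t\in CH^1 .
\end{aligned}
$$
This proves (A) and (B). Properties (C) and (3) are part of the Proposition.

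The expression in (D) equals $-\nabla(h_0e^{(\gamma-1)q})$. Like $\phi$ and $u$, it lies in $CH^2$ and therefore vanishes at infinity. This proves (D) and the far-field condition in (1).

**Uniqueness.** Let $(\rho,u)$ be any regular solution, and put $q=\log(\rho/\rho_0)$. Then $(q,u)$ solves (4). Since $u\in CL^3$ and $\psi\in CL^6$,
$$q_t=-u\cdot\psi-\operatorname{div}u\in CL^2 .$$
As $q(0)=0$, it follows that $q\in CL^2$. Also $\nabla^2q=\nabla\psi-\nabla\psi_0\in CH^1$ by (B). Hence $q\in CH^3$. The Proposition now shows that the solution is unique and satisfies (3). ∎

## 6. Further consequences of the proof

**Classical solutions.** The formulas for $u_t$ and $u$ in Step 4 show that $u_t\in C((0,T];H^2)$ and $u\in C((0,T];H^4)$. So (1) holds pointwise for $t>0$.

**Regularity of the density.** Let $1<\gamma\le3$. Then $\rho_0=\phi_0^{2/(\gamma-1)}\in L^2$. Applying (7) with $j=0,1,2$ in turn to $\nabla\rho_0=\psi_0\rho_0$ gives $\rho_0\in H^3$. Therefore
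$$\rho=\rho_0e^q\in CH^3,\qquad \rho_t=\rho q_t\in CH^2,\qquad \rho_{tt}=-\operatorname{div}(\rho_tu+\rho u_t)\in CL^2 .$$
This is [LPZ, Corollary 1.1], which is stated there for $1<\gamma\le\frac53$ and $\gamma=2,3$.

**The viscous Saint-Venant model.** We used only that $Q$ is a first-order operator with constant coefficients, and that $L=-\operatorname{div}Q$ has a symmetric symbol at least $\alpha|\xi|^2I$. So the proof also covers the viscous term $\operatorname{div}(\rho\nabla u)$. This gives the existence, uniqueness and regularity assertions of [LPZ, Theorem 1.4].

**More general data.** The Proposition uses only that $u_0,h_0\in H^3$ and that $\psi_0=b+\nabla a$ with $b\in W^{3,\infty}$ and $a\in H^3$. It therefore also applies, with $a=0$, to the exponentially decaying density $\rho_0=\exp(-\sqrt{1+|x|^2})$. Hypothesis (2) excludes this density, because $\psi_0\notin L^6$. For such data the conclusion $\psi\in CY$ is replaced by $\psi-\psi_0\in CH^2$.
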